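\documentclass{article}

\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\norm}[1]{\left\| #1 \right\|}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Fr}{\mathbb{F}_r}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\eps}{\varepsilon}

\title{Lossless expansion in random towers of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $X_0\leftarrow X_1\leftarrow X_2\leftarrow\cdots$ be the tower obtained
from a finite graph by taking random $k$-fold coverings again and again,
where $k\ge 2$ is fixed. We prove that, almost surely, every set of vertices
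of small density $x$ spans a subgraph of average degree at most
\[
2+O\bigl((\log 1/x)^{-1/7}\bigr),
\]
uniformly in the level of the tower. It follows that Haar random
automorphisms of a regular rooted tree define a free isometric action of a
free group on a Cantor set which is a lossless expander. This answers a
question of Greb\'ik and Lutz.
\end{abstract}

\section{Introduction}

This paper is about towers of finite graphs built by random skew products.
Let $X_0=(V_0,E_0)$ be a finite graph whose degrees are at most $d$, with
$d\ge2$. Loops and multiple edges are allowed, a loop counts twice in the
degree, and the two ends of an edge $e$ are denoted by $e^-$ and $e^+$. Let
$G$ be a transitive group of permutations of $\Sigma=\{1,\dots,k\}$, with
$k\ge2$. We define graphs $X_n$, with vertex set $V_n=V_0\times\Sigma^n$ and
edge set $E_n=E_0\times\Sigma^n$, by
\begin{equation}\label{eq:tower}
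(e,a)^-=(e^-,a),\qquad (e,a)^+=(e^+,\sigma_e(a))
\qquad (e\in E_n,\ a\in\Sigma),
\end{equation}
where the permutations $\sigma_e$ are independent and uniformly distributed
in $G$. Thus $X_{n+1}$ is a random $k$-fold covering, or \emph{lift}, of
$X_n$. For $A\subset V_n$, we write $\mu(A)=|A|/|V_n|$ for its density and
$\ee(A)$ for the number of edges with both ends in $A$.

Towers of $2$-lifts were proposed as a source of expanders by Bilu and
Linial \cite{BL}. Glasner \cite{G} proved that, in the random tower of
$2$-lifts over a bouquet of at least two loops, the graphs almost surely have
a bounded number of components and these components form a family of
expanders. A single random regular graph has a much stronger property: all
sets of small enough density satisfy $\ee(A)\le(1+\eps)|A|$, which is almost
the inequality that holds in a tree (see \cite[Section~4.6]{HLW}). We call
this \emph{lossless expansion}. Our main result is that it holds along the
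whole tower.

\begin{theorem}\label{th:main1}
There is a constant $C$, depending only on $d$ and $k$, with the following
property. Almost surely, there exists $\delta\in(0,1)$ such that
\[
\ee(A)\le\left(1+\frac{C}{(\log 1/\mu(A))^{1/7}}\right)|A|
\]
for every $n\ge0$ and every non-empty $A\subset V_n$ with $\mu(A)<\delta$.
\end{theorem}

Let $N(A)$ be the set of vertices adjacent to some vertex of $A$. From the
theorem applied to the subsets of $A\cup N(A)$, we will deduce

\begin{corollary}\label{cor:vertex}
Suppose that $X_0$ is $d$-regular. Almost surely, for every $\eps>0$ there is
$\delta>0$ such that $|N(A)|\ge(d-1-\eps)|A|$ for every $n$ and every
$A\subset V_n$ with $\mu(A)<\delta$.
\end{corollary}

\begin{remark}
The factor $d-1$ is that of the $d$-regular tree. The spectrum of lifts is
well understood \cite{MSS,BC,MOP}, but Kahale \cite{Kah} showed that an
optimal spectral gap guarantees the factor $d/2$ for small sets, and that
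nearly optimal gaps guarantee no more. Logarithmic girth gives lossless
expansion for sets whose size is a small power of $|V_n|$ (see \cite{MM}).
The explicit graphs of \cite{HLMRZ} reach the factor $(1-\eps)d$ for sets of
linear size when $d$ is large in terms of $\eps$. Our graphs are not
explicit, but their degree is fixed, for instance $d=3$, and the loss tends
to zero with the density.
\end{remark}

\begin{remark}
We do not expect the exponent $1/7$ to be optimal, but a power of the
logarithm is the correct form of the error. If $X_0$ is regular of degree at
least $3$, Lemma~\ref{lm:ball} below gives sets $A\subset V_n$ with
$|A|=O(n)$ and $\ee(A)\ge|A|+1$. So the exponent cannot exceed $1$.
\end{remark}

When $X_0$ is a bouquet of $r\ge2$ loops, $V_n=\Sigma^n$ is the $n$-th level
of the rooted $k$-ary tree, and the edges over the $i$-th loop define an
automorphism $g_i$ of this tree. The elements $g_1,\dots,g_r$ are independent
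and Haar distributed in the infinitely iterated wreath product of $G$, which
is the whole automorphism group of the tree if $G$ is the symmetric group.
They define an action of the free group $\Fr$ on the Cantor set $\Sigma^\N$.
This action preserves the usual ultrametric and the uniform product measure,
which we also denote by $\mu$.

\begin{theorem}\label{th:main2}
Almost surely, the action of $\Fr$ on $\Sigma^\N$ is free at every point, and
there exists $\delta\in(0,1)$ such that
\[
\sum_{i=1}^r\mu(A\cap g_i^{-1}A)\le
\left(1+\frac{C}{(\log 1/\mu(A))^{1/7}}\right)\mu(A)
\]
for every Borel set $A$ with $0<\mu(A)<\delta$. The constant $C$ depends only
on $r$ and $k$.
\end{theorem}

Greb\'ik and Lutz \cite{GL} asked for a free measure preserving action of a
non-abelian free group, by isometries of a compact space, in which small sets
have average degree at most $2+\eps$. They were led to this by the theory of
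measure reducibility of Conley and Miller \cite{CM}: they showed that such an
action yields a successor of the equivalence relation $\mathbb{E}_0$. They
put forward limits of random lifts and random rotations of the sphere as
candidates. To our knowledge, no example was known. Theorem~\ref{th:main2}
shows that the first candidate works. It says nothing about the second. The
new assertion in the theorem is the inequality; freeness is proved by a
branching process argument which goes back to Ab\'ert and Vir\'ag \cite{AV}.

The conclusion does not depend on the choice of generators. In fact, small
sets expand under every finite subset of the group exactly as they do in the
group itself.

\begin{theorem}\label{th:main3}
Almost surely, every non-empty finite set $S\subset\Fr$ satisfies
\[
\lim_{x\to0}\ \inf_{0<\mu(A)<x}\frac{\mu(SA)}{\mu(A)}
=\inf_{F}\frac{|SF|}{|F|},
\]
where $A$ ranges over Borel subsets of $\Sigma^\N$ and $F$ over non-empty
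finite subsets of $\Fr$.
\end{theorem}

The counting argument used for a single random graph does not apply directly
to a tower, because the preimage of a set has the same density and the same
average degree as the set, whatever the later permutations are. An induction
on $n$ is not available either, unless $\delta$ loses almost nothing at each
step. The sets that we must exclude are those that become thin gradually,
over an unbounded number of levels. We use counting only inside windows of
boundedly many levels. We then add the windows up by means of a monotone
quantity, the Hellinger affinity, in the manner of Kakutani's theorem on
product measures \cite{Kak}.

Here is the plan of the paper. Section~\ref{sec:def} contains the definition
of a transversality condition on a window of the tower. In
Section~\ref{sec:ent}, we attach an entropy and an affinity to each
projection of a set, and compute how they change from level to level.
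Section~\ref{sec:main} shows that, under the transversality condition, the
entropy of a set with many edges can only grow at the expense of its
affinity. The theorems are deduced from this in Section~\ref{sec:proofs}. In
Section~\ref{sec:gene}, we prove that the transversality condition holds
almost surely. The proofs do not rely on any of the results quoted above.

\section{Definitions}\label{sec:def}

For a set $S$ of vertices of a finite graph $H$, let $\ee_H(S)$ be the number
of edges of $H$ with both ends in $S$, and $\ii_H(S)$ the number of those
with at least one end in $S$. Let $\eps\ge0$. We say that $H$ is
\emph{$\eps$-sparse} if
\[
\ee_H(S)\le(1+\eps)|S|\quad\text{for all }S,
\]
and that $H$ is an \emph{$\eps$-core} if it is non-empty and
\[
\ii_H(S)\ge(1+\eps)|S|\quad\text{for all }S.
\]
Subgraphs of an $\eps$-sparse graph are $\eps$-sparse.

\begin{lemma}\label{lm:core}
{\rm(1)} If $A$ is non-empty and $\ee_H(A)\ge(1+\eps)|A|$, then some subset
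of $A$ spans an $\eps$-core in $H$.

{\rm(2)} Let $w$ be a non-negative function on the vertices of $H$. Then
\begin{align*}
\sum_e\min(w(e^-),w(e^+))&\le(1+\eps)\sum_v w(v)
&&\text{if $H$ is $\eps$-sparse,}\\
\sum_e\max(w(e^-),w(e^+))&\ge(1+\eps)\sum_v w(v)
&&\text{if $H$ is an $\eps$-core.}
\end{align*}

{\rm(3)} A finite covering of an $\eps$-sparse graph is $\eps$-sparse, and a
finite covering of an $\eps$-core is an $\eps$-core.
\end{lemma}

\begin{proof}
For (1), take a minimal non-empty $U\subset A$ with
$\ee_H(U)\ge(1+\eps)|U|$. In the graph spanned by $U$, a non-empty set $S$
meets $\ee_H(U)-\ee_H(U\setminus S)\ge(1+\eps)|S|$ edges. For (2), apply the
definitions to the sets $\{w>t\}$ and integrate over $t>0$. For (3), let $S$
be a set of vertices of the covering, and let $w(v)$ be the number of its
points over $v$. The lifts of an edge $e$ define a bijection between the
fibers of $e^-$ and $e^+$. Hence at most $\min(w(e^-),w(e^+))$ of them have
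both ends in $S$, and at least $\max(w(e^-),w(e^+))$ of them have an end in
$S$. We conclude by (2).
\end{proof}

All the projections $X_m\to X_n$, for $m\ge n$, are denoted by $\pi$. For a
real function $\varphi$ on $V_m$, a vertex $v\in V_n$ and an edge
$e\in E_n$, we put
\[
\norm{\varphi}_v^2=\sum_{y\in V_m,\ \pi y=v}\varphi(y)^2,\qquad
\norm{\nabla\varphi}_e^2=\sum_{f\in E_m,\ \pi f=e}
\bigl(\varphi(f^+)-\varphi(f^-)\bigr)^2 .
\]
The triangle inequality gives
\begin{equation}\label{eq:triangle}
\bigl|\norm{\varphi}_{e^+}-\norm{\varphi}_{e^-}\bigr|
\le\norm{\nabla\varphi}_e .
\end{equation}

The sets $\{u\}\times\Sigma$, for $u\in V_{m-1}$, are called the
\emph{blocks} of $V_m$. As is usual for lifts, a function on $V_m$ is called
\emph{new} if its sum over each block is zero. Let $\Pi$ be the orthogonal
projection on new functions, which subtracts from a function its mean over
each block. For $f\in E_{m-1}$, the $k$ lifts of $f$ match the block of $f^-$
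with the block of $f^+$. On these $k$ edges, the increments of $\Pi\varphi$
are therefore the increments of $\varphi$ minus their mean. It follows that
\begin{equation}\label{eq:contract}
\norm{\nabla\Pi\varphi}_e\le\norm{\nabla\varphi}_e
\qquad\text{for $e\in E_n$ and $n<m$.}
\end{equation}

We say that $\varphi$ is \emph{$\eta$-transversal} at $e$ if
\[
\norm{\nabla\varphi}_e\ge
\eta\,\max\bigl(\norm{\varphi}_{e^-},\norm{\varphi}_{e^+}\bigr).
\]
For $n\ge0$, $M\ge1$ and $\eps,\eta>0$, the \emph{transversality condition}
is the following statement.
\begin{quote}
$\T(n,M,\eps,\eta)$: for every new function $\varphi$ on $V_{n+M}$, the edges
of $X_n$ at which $\varphi$ is not $\eta$-transversal form an $\eps$-sparse
graph on $V_n$.
\end{quote}
The gap of $M$ levels between the function and the edges is essential. It
will allow us, in Section~\ref{sec:gene}, to pay for the choice of a subgraph
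of $X_n$.

In the next two sections the tower is fixed, and no probability is involved.

\section{Entropy and affinity of the projections of a set}\label{sec:ent}

Let $A$ be a non-empty subset of $V_N$. For $n\le N$, let $p_n$ be the
projection to $V_n$ of the uniform probability on $A$. For $n\ge N$, let
$p_n$ be the uniform probability on the preimage of $A$. Then $p_{n+1}$
projects to $p_n$ for every $n$, and the sequence is unchanged if we replace
$A$ by one of its preimages. We define
\begin{gather*}
D_n=\sum_{v\in V_n}p_n(v)\log\bigl(|V_n|\,p_n(v)\bigr),\qquad
\alpha_n=\sum_{e\in E_n}\sqrt{p_n(e^-)\,p_n(e^+)},\\
\beta_n=\sum_{v\in V_n}\bigl(\Pi\sqrt{p_n}\bigr)(v)^2\qquad(n\ge1),
\end{gather*}
and call $D_n$ the (relative) \emph{entropy} and $\alpha_n$ the
\emph{affinity}. They satisfy
\begin{equation}\label{eq:trivial}
0\le\alpha_n\le\frac d2,\qquad D_n\le\log|V_n|,\qquad
D_n=\log\frac1{\mu(A)}\quad\text{for }n\ge N.
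\end{equation}

\begin{lemma}\label{lm:entropy}
For every $m\ge1$, we have $D_m-D_{m-1}\le2k\beta_m$.
\end{lemma}

\begin{proof}
Let $(\rho_a)_{a\in\Sigma}$ be a probability vector, put
$x_a=\sqrt{\rho_a}$, and let $\bar x$ be the mean of the $x_a$. Since
$\log t\le t-1$, and $(x_a+x_b)^2\le2$ for $a\ne b$, we have
\begin{align*}
\sum_a\rho_a\log(k\rho_a)&\le k\sum_a\rho_a^2-1
=\frac12\sum_{a,b}(\rho_a-\rho_b)^2\\
&\le\sum_{a,b}(x_a-x_b)^2=2k\sum_a(x_a-\bar x)^2 .
\end{align*}
For each $u\in V_{m-1}$ with $p_{m-1}(u)>0$, apply this to
$\rho_a=p_m(u,a)/p_{m-1}(u)$. Multiplying by $p_{m-1}(u)$ and summing over
$u$ gives the lemma.
\end{proof}

For $n<m$, let $h_{n,m}$ be the function on $V_m$ equal to
$\sqrt{p_m(y)/p_n(\pi y)}$ if $p_n(\pi y)>0$, and to $0$ otherwise. Each
block of $V_m$ lies over a single vertex of $V_n$, so that
\begin{equation}\label{eq:beta}
\sum_{v\in V_n}p_n(v)\norm{\Pi h_{n,m}}_v^2=\beta_m .
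\end{equation}

\begin{lemma}\label{lm:affinity}
For $n<m$, we have
\[
\sum_{e\in E_n}\sqrt{p_n(e^-)\,p_n(e^+)}\;\norm{\nabla h_{n,m}}_e^2
=2(\alpha_n-\alpha_m).
\]
In particular, the sequence $\alpha_n$ is non-increasing.
\end{lemma}

\begin{proof}
If $p_n(e^-)$ and $p_n(e^+)$ are positive, then $\norm{h_{n,m}}_{e^\pm}=1$.
Expanding the square, we find that the term indexed by $e$ equals
\[
2\sqrt{p_n(e^-)\,p_n(e^+)}
-2\sum_{f\in E_m,\ \pi f=e}\sqrt{p_m(f^-)\,p_m(f^+)} .
\]
In the remaining case, the term and this expression are both zero. We sum
over $e$.
\end{proof}

\section{The main inequality}\label{sec:main}

The purpose of this section is to compare the two lemmas above when $A$ spans
a core.

\begin{proposition}\label{pp:main}
Let $0<\eps\le1$ and $0<\eta\le\eps/6$. Suppose that $A\subset V_N$ spans a
$3\eps$-core in $X_N$, and that $\T(n,M,\eps,\eta)$ holds. Then
\[
\beta_{n+M}\le\frac{2}{\eps\eta^2}\,(\alpha_n-\alpha_{n+M}).
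\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lm:core}(3), we may replace $A$ by a preimage and assume that
$N\ge n$. Let $H$ be the graph spanned by $A$. Put $m=n+M$ and
$\varphi=\Pi h_{n,m}$, and define
\[
w(y)=\norm{\varphi}_{\pi y}^2\quad\text{for }y\in A,
\]
where $\pi$ is the projection from $X_N$ to $X_n$. By \eqref{eq:beta}, the
sum of $w$ over $A$ is $|A|\beta_m$. Lemma~\ref{lm:core}(2) gives
\begin{equation}\label{eq:lower}
(1+3\eps)|A|\beta_m\le\sum_{f}\max(w(f^-),w(f^+)),
\end{equation}
where $f$ runs over the edges of $H$. We split the sum in two parts.

Consider first the edges $f$ such that $\varphi$ is not $\eta$-transversal at
$\pi f$. By $\T(n,M,\eps,\eta)$ and Lemma~\ref{lm:core}(3), they form an
$\eps$-sparse graph on $A$. For such an edge, \eqref{eq:triangle} yields
\[
\max(w(f^-),w(f^+))\le(1-\eta)^{-2}\min(w(f^-),w(f^+)).
\]
By Lemma~\ref{lm:core}(2), their contribution to \eqref{eq:lower} is at most
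\begin{equation}\label{eq:part1}
\frac{1+\eps}{(1-\eta)^2}\,|A|\beta_m\le(1+2\eps)|A|\beta_m .
\end{equation}
Here we used $(1+2\eps)(1-\eta)^2\ge1+2\eps-6\eta\ge1+\eps$.

For each of the other edges, transversality and \eqref{eq:contract} give
\[
\max(w(f^-),w(f^+))\le\eta^{-2}\norm{\nabla h_{n,m}}_{\pi f}^2 .
\]
The set $A$ has $|A|p_n(v)$ points over a vertex $v\in V_n$. So the number of
edges of $H$ over a given $e\in E_n$ is at most
\[
|A|\min(p_n(e^-),p_n(e^+))\le|A|\sqrt{p_n(e^-)\,p_n(e^+)} .
\]
By Lemma~\ref{lm:affinity}, these edges contribute at most
$2\eta^{-2}|A|(\alpha_n-\alpha_m)$. Together with \eqref{eq:lower} and
\eqref{eq:part1}, this proves the proposition.
\end{proof}

\section{Proofs of the theorems}\label{sec:proofs}

Summing Proposition~\ref{pp:main} over the levels gives a lower bound for the
density which does not involve $N$.

\begin{corollary}\label{cor:density}
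Let $0<\eps\le1$ and $0<\eta\le\eps/6$, and suppose that $\T(n,M,\eps,\eta)$
holds for all $n\ge n_1$. If $A\subset V_N$ is non-empty and
$\ee(A)\ge(1+3\eps)|A|$, then
\[
\log\frac1{\mu(A)}\le\log|V_{n_1+M}|+\frac{2kdM}{\eps\eta^2}.
\]
\end{corollary}

\begin{proof}
Passing to a subset only increases the left hand side. So, by
Lemma~\ref{lm:core}(1), we may assume that $A$ spans a $3\eps$-core. By
\eqref{eq:trivial}, Lemma~\ref{lm:entropy} and Proposition~\ref{pp:main},
\[
\log\frac1{\mu(A)}-D_{n_1+M-1}\le2k\sum_{n\ge n_1}\beta_{n+M}
\le\frac{4k}{\eps\eta^2}\sum_{n\ge n_1}(\alpha_n-\alpha_{n+M}).
\]
The last sum telescopes along each residue class modulo $M$, so it is at most
$Md/2$. Finally, $D_{n_1+M-1}\le\log|V_{n_1+M}|$.
\end{proof}

The hypothesis of the corollary is supplied by the next proposition, whose
proof occupies Section~\ref{sec:gene}.

\begin{proposition}\label{pp:transv}
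There are an integer $C_1\ge1$ and a number $0<c_1\le1/6$, depending only on
$d$ and $k$, with the following property. Almost surely, there exists $n_0$
such that $\T(n,\,C_1q,\,1/q,\,c_1q^{-5/2})$ holds for all integers $q\ge1$
and $n\ge\max(n_0,q^5)$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{th:main1}]
Apply Corollary~\ref{cor:density} with the parameters of
Proposition~\ref{pp:transv} and $n_1=n_0+q^5$. We get a constant $C_2$,
depending only on $d$ and $k$, such that, for every non-empty set $A$ at any
level and every integer $q\ge1$,
\[
\ee(A)\ge\Bigl(1+\frac3q\Bigr)|A|\quad\Longrightarrow\quad
\log\frac1{\mu(A)}\le\log|V_{n_0}|+C_2q^7 .
\]
Define $\delta$ by $\log1/\delta=2\max(\log|V_{n_0}|,C_2)$. Suppose that
$\mu(A)<\delta$, and put $\Lambda=\log1/\mu(A)$. Let $q\ge1$ be the largest
integer with $C_2q^7<\Lambda/2$. The conclusion of the implication is false
for this $q$, so $\ee(A)<(1+3/q)|A|$. Moreover,
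$3/q\le6/(q+1)\le6(2C_2/\Lambda)^{1/7}$.
\end{proof}

Theorem~\ref{th:main1} applies to all the subsets of a small set. Hence, for
every $\eps>0$, all sets of small enough density span $\eps$-sparse graphs.

\begin{proof}[Proof of Corollary~\ref{cor:vertex}]
The set $A\cup N(A)$ has density at most $(d+1)\mu(A)$. If $\mu(A)$ is small
enough, it spans an $(\eps/d)$-sparse graph. By Lemma~\ref{lm:core}(3), the
bipartite double covering of this graph is $(\eps/d)$-sparse too. In that
covering, the set $(A\times\{0\})\cup(N(A)\times\{1\})$ spans exactly $d|A|$
edges. Thus $d|A|\le(1+\eps/d)(|A|+|N(A)|)$, which implies the claim.
\end{proof}

From now on, $\F_n$ denotes the $\sigma$-algebra generated by the $\sigma_e$
with $e\in E_0\cup\dots\cup E_{n-1}$. It determines $X_0,\dots,X_n$, and it
is independent of the $\sigma_e$ with $e\in E_n$.

\begin{proof}[Proof of Theorem~\ref{th:main2}]
If $A$ is a union of cylinders of length $n$, viewed as a subset of $V_n$,
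then $\sum_i\mu(A\cap g_i^{-1}A)=\ee(A)/|V_n|$. So the inequality for such
sets is Theorem~\ref{th:main1}. It extends to Borel sets by approximation in
measure.

Suppose that a non-trivial element of $\Fr$ has a fixed point. Then the
Schreier graph of the action contains a cycle, possibly a loop or a double
edge. For large $n$, this cycle projects isomorphically onto a cycle $\Gamma$
of $X_n$, and $\Gamma$ has an isomorphic lift in $X_m$ for every $m\ge n$.
There are countably many possibilities for $(n,X_n,\Gamma)$. So it suffices
to show that, for each of them, the number $Z_m$ of isomorphic lifts of
$\Gamma$ in $X_m$ is almost surely zero for large $m$.

These lifts are disjoint. The isomorphic lifts of one of them to $X_{m+1}$
correspond to the fixed points of the product of the $\sigma_e^{\pm1}$ along
it. Given $\F_m$, these products are independent and uniform in $G$. As $G$
is transitive, a uniform element has one fixed point on average. Since the
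identity has more than one, a uniform element has none with some probability
$p>0$. Therefore $Z_m$ is a non-negative integer valued martingale, and it is
almost surely eventually constant. Given $\F_m$, we have $Z_{m+1}=0$ with
probability $p^{Z_m}$, so the constant is almost surely zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main3}]
Let $h$ be the right hand side. Given $F$, freeness shows that the translates
of a small cylinder $U$ by the elements of $F\cup SF$ are disjoint. The set
$A=FU$ then satisfies $\mu(SA)/\mu(A)=|SF|/|F|$. So the limit is at most $h$.

For the reverse inequality, it is enough by approximation to consider finite
unions of cylinders. Let $R$ bound the word lengths of the elements of $S$,
and put $Q=(2r+1)^R$, which bounds the cardinality of a ball of radius $R$.
Fix $\eps>0$. By freeness and compactness, the girth of $X_n$ tends to
infinity. We may thus view $A$ as a subset of $V_n$, where $X_n$ has girth at
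least $1/\eps$. Let $A'$ be the $R$-neighborhood of $A$. Then
$|A'|\le Q|A|$, and $A'$ spans an $\eps$-sparse graph if $\mu(A)$ is small
enough.

Choose a spanning tree in each component $K$ of this graph. If $K$ contains a
cycle, then $|K|\ge1/\eps$, and the tree omits at most
$\eps|K|+1\le2\eps|K|$ edges. Otherwise it omits none. Let $A^\circ$ be the
set of points of $A$ at distance more than $R$ from the ends of all omitted
edges. Then $|A^\circ|\ge(1-4\eps Q^2)|A|$.

Fix a root $o$ in $K$. For $v\in K$, let $\gamma_v\in\Fr$ be the word read
along the tree from $o$ to $v$, so that $v=\gamma_v o$. The map
$v\mapsto\gamma_v$ is injective. If $v\in A^\circ\cap K$ and $s\in S$, the
path from $v$ to $sv$ given by the reduced word $s$ uses only edges of the
tree. Hence $sv\in K$ and $\gamma_{sv}=s\gamma_v$. It follows that
$|SA\cap K|\ge h|A^\circ\cap K|$. Summing over $K$, we get
$|SA|\ge h(1-4\eps Q^2)|A|$, and $\eps$ is arbitrary.
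\end{proof}

\section{Transversality holds almost surely}\label{sec:gene}

It remains to prove Proposition~\ref{pp:transv}. We turn a failure of
transversality into a connected set with small boundary, and we exclude large
and small sets by different first moment estimates. The restriction to
connected sets and the separate treatment of small ones are borrowed from
Bilu and Linial \cite{BL}.

We begin with two lemmas for the small sets. A \emph{bicycle} is a connected
graph with more edges than vertices. Its \emph{size} is the number of its
vertices plus the number of its edges. The first lemma is a standard ball
growing argument. A sharper statement of the same kind is used in \cite{MOP}.

\begin{lemma}\label{lm:ball}
Let $0<\gamma\le1$. A graph with $s\ge1$ vertices, degrees at most $d$ and at
least $(1+\gamma)s$ edges contains a bicycle of size at most
$3+32d\gamma^{-1}\log s$.
\end{lemma}

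\begin{proof}
Pick a vertex, and let $U_R$ be the ball of radius $R$ around it. Take the
least $R\ge0$ with $|U_{R+1}|\le(1+\gamma/2d)|U_R|$. Then
$R\le4d\gamma^{-1}\log s$, and at most $\gamma|U_R|/2$ edges leave $U_R$.
Delete $U_R$, and repeat the procedure in the remaining graph until nothing
is left. If each deleted ball $U_R$ spanned at most $|U_R|$ edges, the graph
would have at most $(1+\gamma/2)s$ edges. So, in one of the balls, a tree of
shortest paths from the center omits at least two edges. Two such edges,
together with the paths of the tree from their ends to the center, form a
bicycle of size at most $8R+3$.
\end{proof}

\begin{lemma}\label{lm:bicycle}
Almost surely, for all large $m$, the graph $X_m$ contains no bicycle of size
at most $m^{1/3}$.
\end{lemma}

\begin{proof}
Put $t=\lfloor m^{1/3}\rfloor$. Let $H_m\subset X_m$ be a bicycle of size at
most $t$, and let $H_i$ be its image in $X_i$. A connected graph which is not
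a bicycle is $0$-sparse. By Lemma~\ref{lm:core}(3), each $H_i$ is therefore a
bicycle. The size of $H_i$ is non-decreasing in $i$, so the map
$H_{i+1}\to H_i$ is an isomorphism for all but at most $t$ indices $i$. There
are at most $(m+1)^t$ choices for the set of exceptional indices.

Condition on $\F_i$, and fix a bicycle $H_i$ of size at most $t$. At most
$2^{kt}$ subgraphs project onto it. An isomorphic lift is a choice of letters
$a_v\in\Sigma$, one for each vertex, such that $\sigma_e(a_{e^-})=a_{e^+}$
for each edge. These conditions are independent, and each has probability
$1/k$. Since $H_i$ has more edges than vertices, the expected number of its
isomorphic lifts is at most $1/k$. The expected number of bicycles of size at
most $t$ in $X_m$ is thus at most
\[
2^{|V_0|+|E_0|}\,(m+1)^t\,2^{kt^2}\,k^{-(m-t)} .
\]
This is summable in $m$, and the Borel--Cantelli lemma applies.
\end{proof}

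Let $B$ be a subgraph of $X_n$, not necessarily induced, which is an
$\eps$-core. For $i\ge n$, let $B_i$ be its preimage in $X_i$, which is again
an $\eps$-core. For a set $Y$ of vertices of $B_i$, let $\partial Y$ be the
set of edges of $B_i$ with exactly one end in $Y$. We say that $Y$ is
\emph{connected} if it is non-empty and spans a connected subgraph of $B_i$.
The next lemma is the rounding step in Cheeger's inequality.

\begin{lemma}\label{lm:round}
Suppose that $\T(n,M,\eps,\eta)$ fails, and put $m=n+M$. Then there are an
$\eps$-core $B\subset X_n$ and a connected set $Y$ in $B_m$ which contains no
block of $V_m$ and satisfies $|\partial Y|\le2d\eta|Y|$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lm:core}(1), there are a new function $\varphi$ on $V_m$ and an
$\eps$-core $B\subset X_n$ such that $\varphi$ is $\eta$-transversal at no
edge of $B$. Let $I$ be the sum of $\varphi^2$ over the vertices of $B_m$.
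Summing over the edges of $B$, we get
\[
\sum_{f\in B_m}\bigl(\varphi(f^+)-\varphi(f^-)\bigr)^2<d\eta^2I,
\]
and in particular $I>0$. Put $\psi=\varphi|\varphi|$. From
$\bigl|a|a|-b|b|\bigr|\le|a-b|(|a|+|b|)$ and the Cauchy--Schwarz inequality,
\[
\sum_{f\in B_m}|\psi(f^+)-\psi(f^-)|\le\sqrt{d\eta^2I}\,\sqrt{2dI}
\le2d\eta I .
\]
For $t>0$, let $Y_t^\pm$ be the set of vertices of $B_m$ where $\pm\psi>t$.
The left hand side above is the integral of
$|\partial Y_t^+|+|\partial Y_t^-|$ over $t>0$, and $I$ is the integral of
$|Y_t^+|+|Y_t^-|$. So one of these sets is non-empty and satisfies
$|\partial Y|\le2d\eta|Y|$. The same inequality then holds for one of its
connected components. On this component $\varphi$ is everywhere positive or
everywhere negative. As $\varphi$ is new, the component contains no block.
\end{proof}

We will count such sets through their successive projections. Let $i\ge n$,
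let $Y$ be a set of vertices of $B_i$, and let $Y'\subset V_{i+1}$ project
onto $Y$. For $v\in V_i$, put $S_v=\{a\in\Sigma: (v,a)\in Y'\}$. We call an
edge $e$ of $B_i$ a \emph{defect} of $Y'$ if
\[
\sigma_e(S_{e^-})\ne S_{e^+},
\]
that is, if one of its lifts belongs to $\partial Y'$. Every defect meets
$Y$, and every edge of $\partial Y$ is a defect. Hence
\begin{equation}\label{eq:defects}
|\partial Y|\le\#\{\text{defects of }Y'\}\le|\partial Y'| .
\end{equation}
We also put
\[
P(Y')=\{v\in Y: S_v\ne\Sigma\}.
\]
The next lemma says that, when there are few defects, each vertex of $P(Y')$
costs a factor $2^{-\eps}$ in probability.

\begin{lemma}\label{lm:step}
Condition on $\F_i$. Fix an $\eps$-core $B\subset X_n$, a connected set $Y$
in $B_i$, an integer $s\ge|Y|$ and a real number $b\ge0$. Then
\[
\E\biggl[\,\sum_{Y'}2^{\eps|P(Y')|}\biggm|\F_i\biggr]\le
L(s,b):=2^{k+(k+1)b}\sum_{0\le j\le b}\binom{ds}{j},
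\]
where $Y'$ runs over the subsets of $V_{i+1}$ that project onto $Y$ and have
at most $b$ defects.
\end{lemma}

\begin{proof}
Fix a rooted spanning tree $\tau$ of $Y$ in $B_i$, and condition also on the
$\sigma_e$ for $e\in\tau$. The \emph{code} of $Y'$ consists of its set $Z$ of
defects, the set $S_v$ at the root, and, for each edge of $Z\cap\tau$, the
set $S_v$ at the end farther from the root. At most $ds$ edges meet $Y$, so
the number of possible codes is at most
$2^{k(b+1)}\sum_{j\le b}\binom{ds}{j}$. Along an edge of $\tau\setminus Z$,
the set $S_v$ at one end determines the set at the other end. So a code
determines at most one candidate for $Y'$, and hence the set $P=P(Y')$,
independently of the remaining permutations.

Consider a code which occurs for some value of the remaining permutations.
Since $B_i$ is an $\eps$-core, at least $(1+\eps)|P|-b$ edges outside $Z$
meet $P$. The sets $S_v$ at the two ends of such an edge have the same
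cardinality, so both ends belong to $P$. At most $|P|$ edges of $\tau$ have
both ends in $P$. Thus there are at least $\eps|P|-b$ edges $e$ of $B_i$,
outside $\tau\cup Z$, with both ends in $P$.

For the code to occur, each of them must satisfy
$\sigma_e(S_{e^-})=S_{e^+}$. These events are independent. The set $S_{e^-}$
is neither empty nor equal to $\Sigma$, so its orbit under the transitive
group $G$ has at least two elements, and each event has probability at most
$1/2$. The code therefore occurs with probability at most $2^{b-\eps|P|}$,
and contributes at most $2^b$ to the expectation.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pp:transv}]
Put $K=d^22^d$ and $C_1=\lceil4\log_2(2K)\rceil$. The constant
$c_1\le1/(4dk)$ will be chosen below. Let $1\le q\le n^{1/5}$, and write
\[
\eps=1/q,\qquad M=C_1q,\qquad \eta=c_1q^{-5/2},\qquad m=n+M .
\]
Suppose that $\T(n,M,\eps,\eta)$ fails. Take $B$ and $Y$ as in
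Lemma~\ref{lm:round}. For $n\le i\le m$, let $Y_i$ be the projection of $Y$
to $V_i$, which is connected in $B_i$. Put
\[
t=|Y_n|,\qquad s=|Y_{m-1}|,\qquad b=2dk\eta s .
\]
We have $|Y_i|\le s$ for $i<m$, and $|\partial Y_m|\le b$ because
$|Y_m|\le ks$. By \eqref{eq:defects} and downward induction,
$|\partial Y_i|\le b$ and $Y_{i+1}$ has at most $b$ defects for
$n\le i<m$.

At most $|Y_{i+1}|/k$ blocks are contained in $Y_{i+1}$, so
$|P(Y_{i+1})|\ge|Y_i|-|Y_{i+1}|/2$. At the last step no block is contained in
$Y_m$, so $|P(Y_m)|=|Y_{m-1}|$. Adding up, we obtain
\begin{equation}\label{eq:cost}
\sum_{i=n}^{m-1}|P(Y_{i+1})|\ge\frac12\sum_{i=n}^{m-1}|Y_i|
\ge\frac{Mt+s}{4}.
\end{equation}
The last inequality holds because the middle sum is at least $Mt$ and at
least $s$.

Let $\mathcal{E}(n,q,s)$ be the event that there are $B$ and $Y$ as in
Lemma~\ref{lm:round} with $|Y_{m-1}|=s$. We must show that, almost surely,
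none of these events occurs when $n$ is large.

\medskip
\emph{The case $s<n^2$.} Since $B_{m-1}$ is an $\eps$-core and
$b\le\eps s/2$, the set $Y_{m-1}$ spans at least
$(1+\eps)s-b\ge(1+\eps/2)s$ edges. By Lemma~\ref{lm:ball}, the graph
$X_{m-1}$ contains a bicycle of size at most $3+128d\,n^{1/5}\log n$. For
large $n$, this is less than $(m-1)^{1/3}$. By Lemma~\ref{lm:bicycle}, almost
surely this case occurs for only finitely many $n$.

\medskip
\emph{The case $s\ge n^2$.} Condition on $\F_n$. We call \emph{seed} a pair
formed by a connected set $Y_n$ in some $\eps$-core $B\subset X_n$, and by
the set of edges of $B$ that meet $Y_n$. For sets lying over $Y_n$,
connectedness and defects depend on $B$ only through the seed. A connected
set with $t$ vertices is traced by a walk of length $2(t-1)$, and it meets at
most $dt$ edges. So there are at most $|V_n|K^t$ seeds with $|Y_n|=t$.

Fix a seed. Consider all sequences $(Y_n,\dots,Y_m)$ such that, for
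$n\le i<m$, the set $Y_i$ is connected, $|Y_i|\le s$, and $Y_{i+1}$ projects
onto $Y_i$ with at most $b$ defects. Applying Lemma~\ref{lm:step}
successively for $i=m-1,\dots,n$, we see that the sum over these sequences of
\[
2^{\eps\sum_{i=n}^{m-1}|P(Y_{i+1})|}
\]
has expectation at most $L(s,b)^M$. By Markov's inequality, the probability
that one of them satisfies \eqref{eq:cost} is at most
$L(s,b)^M2^{-\eps(Mt+s)/4}$. The choice of $C_1$ gives
$K2^{-\eps M/4}\le1/2$. Summing over the seeds and over $t\ge1$, we get
\begin{equation}\label{eq:proba}
\mathbb{P}\bigl(\mathcal{E}(n,q,s)\bigr)\le
|V_n|\,L(s,b)^M\,2^{-s/(4q)} .
\end{equation}

To bound $L(s,b)$, write $b=\theta ds$ with $\theta=2k\eta\le1$. We have
\[
\sum_{0\le j\le b}\binom{ds}{j}\le\theta^{-b}(1+\theta)^{ds}
\le(3/\theta)^b .
\]
Hence $\log_2L(s,b)\le k+C_3\eta^{4/5}s$, where $C_3$ depends only on $d$ and
$k$. Since $M\eta^{4/5}=C_1c_1^{4/5}/q$, we can fix $c_1$ so small that
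\[
M\log_2L(s,b)\le C_1kq+\frac{s}{8q} .
\]
As $q\le n^{1/5}$, the bound \eqref{eq:proba} becomes
\[
\mathbb{P}\bigl(\mathcal{E}(n,q,s)\bigr)\le
|V_0|\,k^n\,2^{C_1kn}\,2^{-s/(8n^{1/5})} .
\]
The sum of the right hand side over $n\ge1$, $q\le n^{1/5}$ and $s\ge n^2$ is
finite. By the Borel--Cantelli lemma, almost surely this case also occurs for
only finitely many $n$. This proves the proposition.
\end{proof}

\end{document}
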